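\documentclass[12pt]{amsproc}

\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{colonequals}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}\newtheorem{ex}[thm]{Example}

\newcommand{\GF}{{\rm GF}}
\newcommand{\PG}{{\rm PG}}
\newcommand{\End}{{\rm End}}
\newcommand{\re}{{\rm Re}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Genuinely nonabelian difference sets]{An infinite family of genuinely nonabelian difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
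In 1995, Smith found a $(100,45,20)$-difference set in a nonabelian group, although no abelian group contains a difference set with these parameters. We show that this phenomenon occurs infinitely often. Specifically, we (1) construct Hadamard difference sets in groups of order $16q^2$ for every prime power $q \equiv 3 \pmod 8$, (2) prove a transfer theorem that multiplies the order of a group containing a Hadamard difference set by $4q^2$, and (3) prove that no abelian group of order $16p^2$ contains a Hadamard difference set when $p \equiv 3 \pmod 8$ is a prime greater than $3$. To our knowledge, this gives the first infinite family of difference set parameters that occur only in nonabelian groups.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{$(v,k,\lambda)$-difference set} (DS) is a $k$-subset $D$ of a group $G$ of order $v$ such that the quotients $d_1d_2^{-1}$, with $d_1,d_2 \in D$, represent each nonidentity element of $G$ exactly $\lambda$ times. A DS with parameters
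\[ (4N^2,\; 2N^2-N,\; N^2-N) \]
is called a \textit{Hadamard difference set} (HDS) \textit{with parameter $N$}; we allow the trivial case $N=1$. For general background, see \cite[Chapter VI]{BJL}. Borrowing a term from \cite[Section 4]{PDSS}, we call $(v,k,\lambda)$ \textit{genuinely nonabelian} if some group contains a $(v,k,\lambda)$-DS but no abelian group does.

Swartz, Davis, Polhill, and Smith \cite{SDPS} argue from computational evidence that nonabelian groups should be a far richer source of DSs than abelian groups. Their \textit{combinatorial transfer method} produces many infinite families in nonabelian groups by finding new regular groups of automorphisms of known designs; see \cite{HMW} for later work on transfer and \cite{Applebaum, Dillon} for other nonabelian constructions. Since transfer keeps the design fixed, it leaves open a basic question: how often do nonabelian groups realize \textit{parameters} that abelian groups cannot?

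Up to complementation, we know of only one such parameter set in the literature. McFarland \cite{McFarland} proved that no abelian group of order $4p^2$ contains an HDS when $p>3$ is prime, and Smith \cite{Smith} then found a $(100,45,20)$-DS in a nonabelian group (see also \cite{GV}). Work on larger primes has led only to nonexistence results, such as those of Iiams \cite{Iiams}. Most recently, Schmidt \cite[Corollary 1.2]{Schmidt4p2} showed that no group of order $4p^2$ contains an HDS when $p \ge 7$ and $p \equiv 3 \pmod 4$. More generally, every published HDS known to us has a parameter $N$ whose squarefree part divides $30$. In the abelian constructions, which culminate in \cite{Xia, WX, Chen}, it divides $6$.

Our main result shows that Smith's example is not isolated.

\begin{thm}
\label{thm:main}
Let $p>3$ be a prime with $p \equiv 3 \pmod 8$. Then, the parameters
\[ (16p^2,\; 8p^2-2p,\; 4p^2-2p) \]
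are genuinely nonabelian.
\end{thm}

The first three cases are $(1936,946,462)$, $(5776,2850,1406)$, and $(29584,14706,7310)$. By Schmidt's theorem, $16$ is the least power of $2$ that can appear here, for every one of these primes.

The groups we use are easy to describe. Let $q \equiv 3 \pmod 8$ be a prime power, let $V \colonequals (\GF(q^2),+)$, and let $\xi \in \GF(q^2)$ have multiplicative order $8$. The $\GF(q)$-linear maps
\begin{equation}
\label{eq:action}
 i\cdot x \colonequals \xi^2x, \qquad j \cdot x \colonequals \xi x^q
\end{equation}
square to $-1$ and anticommute, so they define an action of the quaternion group $Q=\{\pm1,\pm i,\pm j,\pm k\}$ on $V$. Define
\[ \calF_q \colonequals V \rtimes Q, \]
which is a Frobenius group of order $8q^2$.

\begin{thm}
\label{thm:exist}
Let $q \equiv 3 \pmod 8$ be a prime power. Every group containing $\calF_q$ as a subgroup of index $2$, such as $\calF_q \times C_2$, contains an HDS with parameter $2q$.
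\end{thm}

The same argument gives a transfer theorem which, unlike that of \cite{SDPS}, changes the parameters.

\begin{thm}
\label{thm:transfer}
Let $q \equiv 3 \pmod 8$ be a prime power, and let $G$ be a group containing an HDS with parameter $N$. Suppose that $G$ and $\calF_q$ are subgroups of a group $\calG$ such that:
\begin{itemize}
 \item[(i)] $\calG = G\calF_q$, and
 \item[(ii)] $|G \cap \calF_q| = 2$.
\end{itemize}
Then, $\calG$ contains an HDS with parameter $2qN$.
\end{thm}

The other half of Theorem \ref{thm:main} is an analogue of McFarland's theorem for larger Sylow $2$-subgroups.

\begin{thm}
\label{thm:nonexist}
Let $a$ be a positive integer and let $p \equiv 3 \pmod 8$ be a prime. Suppose that either
\begin{itemize}
 \item[(i)] $a=1$ and $p>3$, or
 \item[(ii)] $p$ is sufficiently large in terms of $a$.
\end{itemize}
Then, no abelian group contains an HDS with parameter $2^ap$.
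\end{thm}

Theorem \ref{thm:main} is immediate from Theorems \ref{thm:exist} and \ref{thm:nonexist}. We set up the construction in Section \ref{sect:arrays}, prove Theorems \ref{thm:exist} and \ref{thm:transfer} in Section \ref{sect:exist}, and prove Theorem \ref{thm:nonexist} in Section \ref{sect:nonexist}. No step relies on a computer. We also obtain the following consequences:

\begin{itemize}
 \item[(1)] Any product of distinct primes congruent to $3$ modulo $8$ is the odd part of the parameter of an HDS, and the power of $2$ that is needed depends only on the number of primes (Corollary \ref{cor:products}).
 \item[(2)] For each $a \ge 1$, there are infinitely many genuinely nonabelian Hadamard parameter sets in which $2^a$ exactly divides $N$ (Corollary \ref{cor:count}).
 \item[(3)] At least $(1/8+o(1))\,x/\log x$ values $N \le x$ give genuinely nonabelian Hadamard parameters (Corollary \ref{cor:count}). The abelian constructions cited above reach only $O(\sqrt{x})$ values, which supports the outlook of \cite{SDPS} at the level of parameters.
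\end{itemize}

Section \ref{sect:future} lists some problems that remain open.

\section{Two arrays over the quaternions}
\label{sect:arrays}

Throughout this section and the next, $q \equiv 3 \pmod 8$ is a prime power. Our building blocks are the lines through the origin of $V$ and the cyclotomic classes of order $8$. The idea of combining these is due to Xia and Liu \cite{XL}, who used it to construct supplementary difference sets in $V$. It has also been used to construct regular Hadamard matrices of order $4q^2$ \cite{XXS} and other Hadamard matrices \cite{LMX}. Thus, symmetric designs with our parameters were already known to exist, and the difficulty is to obtain one with a regular group. We do this by giving the building blocks quaternion coefficients that are compatible with the action of $Q$.

Let $\HH \supset Q$ be the real quaternion algebra, with inner product $\langle \alpha,\beta\rangle \colonequals \re(\alpha\overline{\beta})$. Define
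\[ \omega \colonequals \frac{-1+i+j+k}{2}, \qquad \theta \colonequals i-j-k, \qquad z \colonequals \theta\omega = \frac{1-i-j+3k}{2}. \]
Then, $\omega^2=\omega^{-1}=\overline{\omega}$, and conjugation by $\omega$ permutes $i,j,k$ cyclically. Moreover,
\begin{equation}
\label{eq:z}
 z\overline{z}=3, \qquad \sum_{g \in \{1,i,j,k\}} gzg^{-1} = 4\,\re(z) = 2.
\end{equation}

Let $C$ be the subgroup of $\GF(q^2)^\times$ of order $(q^2-1)/8$, which is odd. By \eqref{eq:action}, the sets $g\cdot C$, $g \in Q$, are the eight cosets of $C$. Define $u: V \to \HH$ by
\[ u(0) \colonequals 0, \qquad u(x) \colonequals g \quad \text{for } x \in g\cdot C. \]

In this section, a \textit{line} is a $1$-dimensional $\GF(q)$-subspace of $V$. Since $\GF(q)^\times \subseteq C \cup -C$, the set $C \cup -C \cup \{0\}$ is a union of $n \colonequals (q+1)/4$ lines $\ell_1,\dots,\ell_n$. Every line is $g\cdot \ell_m$ for a unique $m$ and an element $g \in Q$ that is unique up to sign, so we may define
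\[ z_{g\cdot \ell_m} \colonequals (-1)^{m-1}gzg^{-1}. \]
Because $n$ is odd, \eqref{eq:z} gives $\sum_\ell z_\ell = 2$. Define $w : V \to \HH$ by $w(x) \colonequals \sum_{\ell \ni x} z_\ell$. Thus, $w(0)=2$ and $w(x)=\pm z$ for $x \in C$. For all $g \in Q$ and $x \in V$, we have
\begin{equation}
\label{eq:equivariant}
 u(g\cdot x) = g\,u(x), \qquad w(g\cdot x) = g\,w(x)g^{-1}.
\end{equation}
In particular, $u(-x)=-u(x)$ and $w(-x)=w(x)$.

We work in the group ring $\End_\R(\HH)[V]$. We write $[x]$ for the basis element corresponding to $x \in V$, and we identify a subset of $V$ with the sum of its elements. For $A=\sum_x A_x[x]$, we set $A^* \colonequals \sum_x A_x^{T}[-x]$, where $A_x^T$ is the adjoint of $A_x$. Define $L \colonequals \sum_x L_x[x]$ and $U \colonequals \sum_x U_x[x]$, where
\[ L_x(\alpha) \colonequals w(x)\,\alpha, \qquad U_x(\alpha) \colonequals \alpha\,\overline{u(x)}. \]
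The adjoints are $L_x^T(\alpha)=\overline{w(x)}\,\alpha$ and $U_x^T(\alpha)=\alpha\,u(x)$. Left multiplications commute with right multiplications and $V$ is abelian, so each of $L,L^*$ commutes with each of $U,U^*$.

\begin{lem}
\label{lem:LU}
We have $LL^*=L^*L=3q^2+V$ and $UU^*=U^*U=q^2-V$.
\end{lem}

\begin{proof}
Identifying $z_\ell$ with left multiplication by $z_\ell$, we have $L=\sum_\ell z_\ell\,\ell$ and $L^*=\sum_\ell \overline{z_\ell}\,\ell$. In $\Z[V]$, we have $\ell^2=q\ell$, $\ell\ell'=V$ for $\ell \neq \ell'$, and $\sum_\ell \ell=q+V$. Hence, both $LL^*$ and $L^*L$ equal
\[ 3q(q+V) + \Big( \big|\textstyle\sum_\ell z_\ell\big|^2 - 3(q+1)\Big)V = 3q^2+V. \]

The coefficient of $[d]$ in $U^*U$ is right multiplication by
\[ \kappa(d) \colonequals \sum_{x-y=d} \overline{u(x)}\,u(y). \]
The product $\overline{u(x)}u(y)$ is unchanged if we apply the same element of $Q$ to $x$ and $y$, or if we multiply both by the same element of $C$. These additive maps generate a group that is transitive on $V \backslash \{0\}$, so $\kappa$ is constant on $V \backslash \{0\}$. Now, $\kappa(0)=q^2-1$, and $\sum_d \kappa(d)=0$ because $\sum_x u(x)=0$. Therefore, $\kappa(d)=-1$ for $d \neq 0$, that is, $U^*U=q^2-V$.

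Finally, let $\chi$ be a character of $V$. If $\chi$ is nontrivial, then the $4 \times 4$ complex matrices $\chi(U^*)$ and $\chi(U)$ have product $q^2I$, and so they commute. If $\chi$ is trivial, then both are zero. Hence, $UU^*=U^*U$.
\end{proof}

The terms $\pm V$ in Lemma \ref{lem:LU} cancel when $L$ and $U$ are placed in the usual $2 \times 2$ array. Indeed, if
\[ M = \sum_{x \in V} M_x[x] \colonequals \begin{pmatrix} L & U \\ -U^* & L^* \end{pmatrix} \in \End_\R(\HH \oplus \HH)[V], \]
then
\begin{equation}
\label{eq:MM}
 MM^* = \begin{pmatrix} LL^*+UU^* & UL-LU \\ L^*U^*-U^*L^* & U^*U+L^*L \end{pmatrix} = 4q^2.
\end{equation}
Since $u$ is odd and $w$ is even, the coefficients of $M$ are given by
\begin{equation}
\label{eq:Mx}
 M_x(\alpha,\beta) = \Big( w(x)\,\alpha + \beta\,\overline{u(x)},\;\; \alpha\,u(x) + \overline{w(x)}\,\beta \Big).
\end{equation}
Define an orthogonal representation $\rho$ of $Q$ on $\HH \oplus \HH$ by $\rho(g)(\alpha,\beta) \colonequals (g\alpha g^{-1}, g\beta)$. By \eqref{eq:equivariant} and \eqref{eq:Mx},
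\begin{equation}
\label{eq:Mequiv}
 M_{g\cdot x}\,\rho(g) = \rho(g)\,M_x \qquad \text{for all } g \in Q,\ x \in V.
\end{equation}

\section{Proofs of Theorems \ref{thm:exist} and \ref{thm:transfer}}
\label{sect:exist}

The representation $\rho$ is equivalent to the regular representation of $Q$, and this allows us to read $M$ as an element of the group ring of $\calF_q$. To obtain coefficients in $\{0,\pm1\}$, we use different bases for the rows and the columns. For $g \in Q$, define
\[ e_g \colonequals \tfrac{1}{\sqrt2}\,\rho(g)(\omega,\overline{\omega}), \qquad f_g \colonequals \tfrac{1}{\sqrt2}\,\rho(g)(\overline{\omega},\omega). \]
We have $2\langle e_g,e_1\rangle = \langle g\omega g^{-1},\omega\rangle + \re(g)$. This is $1+1$ if $g=1$, it is $1-1$ if $g=-1$, and it is $0+0$ otherwise. Thus, $\{e_g\}$ is an orthonormal basis of $\HH \oplus \HH$, and the same calculation applies to $\{f_g\}$. For $x \in V$ and $a,b \in Q$, define
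\[ m_x(a,b) \colonequals \langle M_xe_b, f_a\rangle. \]
By \eqref{eq:Mequiv},
\begin{equation}
\label{eq:mequiv}
 m_{g\cdot x}(ga,gb) = m_x(a,b) \qquad \text{for all } g \in Q.
\end{equation}

\begin{lem}
\label{lem:flat}
For all $x \in V$ and $a,b \in Q$, one of $m_x(a,b)$ and $m_x(-a,b)$ is $\pm1$ and the other is $0$.
\end{lem}

\begin{proof}
By \eqref{eq:mequiv}, we may assume that $x=0$ or $x \in C$. Let
\[ \alpha_0 \colonequals b\omega b^{-1} \in Q\omega, \qquad \beta_0 \colonequals b\overline{\omega} \in Q\overline{\omega}, \qquad (\alpha,\beta) \colonequals M_x(\alpha_0,\beta_0). \]
Then,
\[ m_x(\pm a,b) = \tfrac12\Big( \langle \alpha, a\overline{\omega}a^{-1}\rangle \pm \langle \beta, a\omega\rangle \Big), \]
so we must show that both inner products are $\pm1$. Let $\Sigma$ be the set of sixteen quaternions $\pm1\pm i\pm j\pm k$. Note that $\Sigma$ contains $2\omega$ and $2\overline{\omega}$, that $Q\Sigma=\Sigma Q=\Sigma$, and that $\langle \sigma,g\rangle=\pm1$ for all $\sigma \in \Sigma$ and $g \in Q$. Since $a\overline{\omega}a^{-1} \in Q\overline{\omega}$ and $a\omega \in Q\omega$, it suffices to prove that
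\begin{equation}
\label{eq:Sigma}
 \alpha \in \Sigma\,\overline{\omega} \qquad \text{and} \qquad \beta \in \Sigma\,\omega.
\end{equation}

If $x=0$, then $\alpha=2\alpha_0 \in (2Q\overline{\omega})\overline{\omega}$ and $\beta=2\beta_0 \in (2Q\omega)\omega$, so \eqref{eq:Sigma} holds.

Now, let $x \in C$, so that $u(x)=1$ and $w(x)=\pm\theta\omega$. The unit quaternion $\omega b$ has real part $\pm1/2$, and hence $(\omega b)^3=\pm1$. Since $b^{-1}=\pm b$, we get
\[ \omega\alpha_0 = \pm(\omega b)^2 = \pm(\omega b)^{-1} = \pm\beta_0. \]
Using \eqref{eq:Mx} and $\overline{\theta}=-\theta$, we conclude that
\[ \alpha = \pm\theta\omega\alpha_0+\beta_0 = (1\pm\theta)\beta_0, \qquad \beta = \alpha_0 \pm \overline{\omega}\theta\beta_0 = (1\pm\overline{\omega}\theta\omega)\alpha_0, \]
for suitable choices of the signs. Both $\theta$ and $\overline{\omega}\theta\omega$ have the form $\pm i\pm j\pm k$, so $1\pm\theta$ and $1\pm\overline{\omega}\theta\omega$ lie in $\Sigma$. This proves \eqref{eq:Sigma}.
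\end{proof}

We write the elements of $\calF_q$ as pairs $(x,g)$ with $(x,g)(y,h)=(x+g\cdot y,gh)$, and we let $t \colonequals (0,-1)$. The involutions of $\calF_q$ are the elements $(x,-1)$, and they are all conjugate to $t$. For an element $A=\sum a_g g$ of an integral group ring, we write $A^{(-1)} \colonequals \sum a_g g^{-1}$.

\begin{thm}
\label{thm:array}
Define
\[ X \colonequals \sum_{x \in V}\sum_{b \in Q} m_x(1,b)\,(x,b). \]
Then, the nonzero coefficients of $X$ are $\pm1$, the support of $X$ contains exactly one element of each right coset $\langle t\rangle\gamma$ in $\calF_q$, and $XX^{(-1)}=4q^2$.
\end{thm}

\begin{proof}
By \eqref{eq:mequiv}, the coefficient of $t(x,b)=(-x,-b)$ in $X$ is $m_{-x}(1,-b)=m_x(-1,b)$. The first two statements therefore follow from Lemma \ref{lem:flat}.

Next, $(x,b)(y,b')^{-1}=(d,a)$ if and only if $b=ab'$ and $x-a\cdot y=d$. In that case, \eqref{eq:mequiv} gives $m_y(1,b')=m_{x-d}(a,b)$. Hence, the coefficient of $(d,a)$ in $XX^{(-1)}$ is
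\[ \sum_{x \in V}\sum_{b \in Q} m_x(1,b)\,m_{x-d}(a,b) = \Big\langle \sum_{x \in V} M_xM_{x-d}^T\,f_a,\; f_1\Big\rangle. \]
The operator on the right is the coefficient of $[d]$ in $MM^*$. By \eqref{eq:MM}, the inner product is $4q^2$ if $(d,a)=(0,1)$, and it is $0$ otherwise.
\end{proof}

Recall that a group $G$ of order $4N^2$ contains an HDS if and only if there is an element $F \in \Z[G]$ with every coefficient $\pm1$ such that $FF^{(-1)}=|G|$. The HDS is the set on which $F$ takes its less frequent sign. We now multiply $X$ by a second factor, as in the product constructions of \cite{Dillon} and \cite{Applebaum}.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Suppose that $|\calG:\calF_q|=2$. Since all involutions of $\calF_q$ are conjugate in $\calF_q$, there is an element $c \in \calG \backslash \calF_q$ that commutes with $t$. Define $E \colonequals (1+t)+c(1-t)$. Since $(1+t)(1-t)=0$, we have
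\[ EE^{(-1)} = 2(1+t)+2c(1-t)c^{-1} = 4. \]
By Theorem \ref{thm:array}, every element of $\calF_q$ has coefficient $\pm1$ in both $(1+t)X$ and $(1-t)X$. Thus, every element of $\calG$ has coefficient $\pm1$ in $F \colonequals EX$, and $FF^{(-1)}=16q^2=|\calG|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
After conjugating $G$ by an element of $\calF_q$, we may assume that $G \cap \calF_q=\langle t\rangle$. By (i) and Theorem \ref{thm:array}, the support of $X$ is then a set of representatives for the right cosets of $G$ in $\calG$. Let $E \in \Z[G]$ have coefficients $\pm1$ and satisfy $EE^{(-1)}=4N^2$. Every element of $\calG$ has coefficient $\pm1$ in $F \colonequals EX$, and $FF^{(-1)}=4(2qN)^2=|\calG|$.
\end{proof}

\begin{cor}
\label{cor:products}
Let $s \ge 1$, and let $q_1,\dots,q_s$ be prime powers congruent to $3$ modulo $8$. Let $m$ be a positive odd integer, and let $a \ge \lceil 3s/2\rceil-1$ and $b \ge 0$ be integers. Then, there exists an HDS with parameter $2^a3^bm^2q_1\cdots q_s$.
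\end{cor}

\begin{proof}
By \cite{Turyn84, Xia, WX, Chen}, there is an abelian group $K$ of order $9^bm^4$ such that $C_2^2 \times K$ contains an HDS. Let $e \colonequals a-s+1$, so that $2e \ge s$. A direct product of groups containing HDSs contains an HDS \cite{Menon}, so $C_2^{2e} \times K$ contains one with parameter $2^{e-1}3^bm^2$. By Theorem \ref{thm:transfer}, we may replace a direct factor $C_2$ by $\calF_q$, and this multiplies the parameter by $2q$. We do this for $q=q_1,\dots,q_s$ in turn.
\end{proof}

\begin{ex}
Let $q=11$. Here $|C|=15$, and we may take $\ell_m=\nu^m\,\GF(11)$ for $m=1,2,3$, where $\nu \in \GF(121)$ is a primitive cube root of unity. Let $\calG=\langle c\rangle \times \calF_{11}$, where $c$ has order $2$. The elements with coefficient $-1$ in the proof of Theorem \ref{thm:exist} form the set $D_0 \cup cD_1$, where
\begin{align*}
 D_0 &= \Big\{ (x,b) \in \calF_{11} : \re\Big( \big(w(x)\,b\omega b^{-1} + b\overline{\omega}\,\overline{u(x)}\big)\,\omega \Big) = -1 \Big\},\\
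 D_1 &= \Big\{ (x,b) \in \calF_{11} : \re\Big( \big(b\omega b^{-1}\,u(x) + \overline{w(x)}\,b\overline{\omega}\big)\,\overline{\omega} \Big) = -1 \Big\}.
\end{align*}
This is a $(1936,946,462)$-DS in $C_2 \times (C_{11}^2 \rtimes Q)$.
\end{ex}

\section{Proof of Theorem \ref{thm:nonexist}}
\label{sect:nonexist}

Throughout this section, $r \colonequals 2^{a+1}$ and $p \equiv 3 \pmod 8$ is a prime with $p>2r$. This inequality holds in both cases of Theorem \ref{thm:nonexist}. We assume, for a contradiction, that $G=H \times V$ is an abelian group with $|H|=r^2$ and $|V|=p^2$, and that $F \in \Z[G]$ has coefficients $F(h,x)=\pm1$ and satisfies $FF^{(-1)}=r^2p^2$. We write $V$ additively.

The plan is to attach $p+1$ affine lines of $V$ to each character of $H$. Analyzing a putative HDS one direction of $V$ at a time goes back to McFarland \cite{McFarland}; see also \cite{Chan}. When $\exp(H) \ge 8$, however, $p$ is not self-conjugate modulo $\exp(G)$, and character values may involve a quadratic Gauss sum. Schmidt \cite{SchmidtGauss}, whose terms \textit{naive} and \textit{Gauss} we adopt, showed that such values really occur when $p=3$. We prove that the lines carrying Gauss values pass through a few points, whereas the lines belonging to real characters are spread out. Some line therefore carries only naive values, and this will give the contradiction.

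\subsection{Character values}

Let $\mu$ be the group of complex $r^2$-th roots of unity, let $R \colonequals \Z[\mu]$, and let $\zeta$ be a primitive $p$-th root of unity. Since $p \equiv 3 \pmod 8$, we may write $p=\pi\overline{\pi}$ with $\pi \in \Z[\sqrt{-2}] \subset R$. The order of $p$ modulo $r^2$ is $r^2/4$, which is half the degree of $\Q(\mu)$. Hence, $\pi R$ and $\overline{\pi}R$ are the two distinct primes of $R$ above $p$. Both are totally ramified in $R[\zeta]$. Let $\eta$ be the quadratic character of $\GF(p)$, with $\eta(0)=0$, and let $\tau \colonequals \sum_s \eta(s)\zeta^s$, so that $\tau^2=-p$.

We will use Kronecker's theorem that an algebraic integer whose conjugates all have absolute value $1$ is a root of unity. We will also use the fact that a nonzero multiple of $\pi^e$ or $\overline{\pi}^{\,e}$ in $R$ has a conjugate of absolute value at least $p^{e/2}$.

For a character $\psi$ of $H$, define
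\[ A_\psi(x) \colonequals \frac1r\sum_{h \in H}F(h,x)\psi(h), \qquad A_\psi \colonequals \sum_{x \in V}A_\psi(x)[x]. \]
Then, $|\chi(A_\psi)|=p$ for every character $\chi$ of $V$, and Parseval's identity gives
\begin{equation}
\label{eq:parseval}
 \sum_\psi |A_\psi(x)|^2 = r^2 \qquad \text{for all } x \in V.
\end{equation}
The conjugates of $A_\psi(x)$ are the numbers $A_{\psi^m}(x)$ with $m$ odd, so they have absolute value at most $r$.

\begin{lem}
\label{lem:reduction}
Every $A_\psi$ lies in $R[V]$, and $V \cong C_p \times C_p$.
\end{lem}

\begin{proof}
Both arguments are standard ones due to Turyn \cite{Turyn65}. Since $2$ is a nonsquare modulo $p$, some power of $2$ is congruent to $-1$ modulo $p^2$. Complex conjugation therefore fixes every prime above $2$ in the field of $r^2p^2$-th roots of unity, and so every character value of $F$ is divisible by $r$. As $|V|$ is odd, Fourier inversion on $V$ gives $A_\psi(x) \in R$.

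Suppose that $V$ is cyclic, let $\chi$ be a faithful character of $V$, and let $A \in \Z[V]$ be $A_\psi$ for the trivial character $\psi$. There is only one prime above $p$ in the field of $p^2$-th roots of unity, so $p$ divides $\chi(A)$. The kernel of $\chi$ on $\Z[V]$ is generated by the sum $P$ of the elements of the subgroup of order $p$, so $A \in p\Z[V]+P\Z[V]$. Hence, the coefficients of $A$ on a coset of this subgroup are congruent modulo $p$. They differ by at most $2r<p$, so they are equal. This gives $\chi(A)=0$, a contradiction.
\end{proof}

We now identify $V$ with $\GF(p)^2$, and a \textit{line} will mean an affine line of $V$. Fix a set $Y$ of $p+1$ pairwise nonproportional nonzero linear forms on $V$. For any linear form $y$, let $\chi_y(x) \colonequals \zeta^{y(x)}$.

\begin{lem}
\label{lem:values}
Let $\psi$ be a character of $H$. Then, $\sum_x A_\psi(x)=\epsilon_0p$ for some $\epsilon_0 \in \mu$. For each $y \in Y$, exactly one of the following holds, and it holds for a unique $b \in \GF(p)$:
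\begin{itemize}
 \item[(i)] $\chi_y(A_\psi)=\epsilon p\,\zeta^b$, where $\epsilon \in \mu$;
 \item[(ii)] $\chi_y(A_\psi)=\gamma\tau\,\zeta^b$, where $\gamma \in \mu\pi \cup \mu\overline{\pi}$.
\end{itemize}
If $\psi$ has order at most $4$, then {\rm (i)} holds.
\end{lem}

\begin{proof}
Let $A \colonequals A_\psi$ and $\alpha \colonequals \chi_y(A)$, and let $\sigma$ generate the Galois group of $\Q(\mu,\zeta)$ over $\Q(\mu)$. Since $\alpha$ divides $p^2$ and $\sigma$ fixes both primes above $p$, the quotient $\sigma(\alpha)/\alpha$ is a unit. By Kronecker's theorem, it lies in $\mu\langle\zeta\rangle$. Hence, for a suitable $b$, the element $\beta \colonequals \zeta^{-b}\alpha$ satisfies $\sigma(\beta)=\delta\beta$ with $\delta \in \mu$. Then, $\delta^{p-1}=1$, and $p \equiv 3 \pmod 4$ forces $\delta=\pm1$.

If $\delta=-1$, then $\beta=\gamma\tau$ with $\gamma \in \Q(\mu)$. Here $p\gamma^2=-\beta^2$ is integral and $p$ is unramified in $R$, so $\gamma \in R$. As $\gamma\overline{\gamma}=p$, Kronecker's theorem gives (ii). If $\psi$ had order at most $4$, then $\gamma$ would lie in $\Z[\sqrt{-1}]$, which is impossible because $p$ is not a sum of two squares.

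If $\delta=1$, then $\beta \in R$ and $\beta\overline{\beta}=p^2$, so $\beta \in \mu p \cup \mu\pi^2 \cup \mu\overline{\pi}^2$. For the same reason, $\alpha_0 \colonequals \sum_xA(x)$ lies in this set. Suppose that $\beta$ or $\alpha_0$ lies in $\mu\pi^2$. Since $\beta \equiv \alpha_0 \pmod{1-\zeta}$, in either case $\overline{\pi}$ does not divide $\alpha_0$. Let $R'$ be the localization of $R$ at $\overline{\pi}R$. As $V$ is a $p$-group, $R'[V]$ is a local ring, and $A$ is a unit in it. Therefore,
\[ \sum_x\overline{A(x)}[-x] = p^2A^{-1} \in p^2R'[V], \]
and each $\overline{A(x)}$ is divisible by $\overline{\pi}^2$. Its conjugates have absolute value at most $r<p$, so $A=0$, a contradiction. The set $\mu\overline{\pi}^2$ is excluded in the same way.

Finally, the values in (i) and (ii) generate different ideals, and $b$ is unique because $\Q(\mu)$ contains no primitive $p$-th root of unity.
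\end{proof}

We call the pair $(\psi,y)$ \textit{naive} in case (i) and \textit{Gauss} in case (ii). We call $b$ its \textit{position} and $\{x \in V : y(x)=b\}$ its \textit{line}. Applying Galois automorphisms that fix $\zeta$ shows that, for $m$ odd, $(\psi^m,y)$ has the same type and position as $(\psi,y)$.

Fix $\psi$, and write $\epsilon_y$, $\gamma_y$, $b_y$ for the data of $(\psi,y)$. For $m \in \GF(p)^\times$, the value $\chi_{my}(A_\psi)$ is obtained from $\chi_y(A_\psi)$ by replacing $\zeta$ with $\zeta^m$. Fourier inversion thus gives
\begin{equation}
\label{eq:inversion}
 A_\psi(x) = \sum_{\substack{y \text{ naive}\\ y(x)=b_y}}\epsilon_y + \frac1p\Big( c + \sum_{y \text{ Gauss}}\gamma_y\,\eta\big(y(x)-b_y\big)\Big), \qquad c \colonequals \epsilon_0-\sum_{y \text{ naive}}\epsilon_y.
\end{equation}
By Lemma \ref{lem:reduction}, it follows that
\begin{equation}
\label{eq:congruence}
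 c + \sum_{y \text{ Gauss}}\gamma_y\,\eta\big(y(x)-b_y\big) \equiv 0 \pmod{pR} \qquad \text{for all } x \in V.
\end{equation}

\subsection{The geometry of the lines}

Fix a representative vector for each point of $\PG(2,p)$. We call a nonempty set $\Omega$ of points \textit{$e$-balanced} if there are nonzero weights $c_P$, in some extension field of $\GF(p)$, such that $\sum_{P \in \Omega}c_Pf(P)=0$ for every homogeneous polynomial $f$ of degree $e$. The following is a classical fact of Cayley--Bacharach type (see \cite{EGH}); we include the short proof.

\begin{lem}
\label{lem:CB}
If $\Omega$ is $e$-balanced, then $|\Omega| \ge e+2$. If also $|\Omega| \le 2e+1$, then the points of $\Omega$ are collinear.
\end{lem}

\begin{proof}
If $|\Omega| \le e+1$, then some product of $e$ linear forms vanishes at all but exactly one point of $\Omega$, which is impossible.

We prove the second statement by induction on $e$, the case $e=0$ being vacuous. By considering those $f$ that are divisible by a fixed linear form, we see that the points of $\Omega$ off any projective line form an empty or $(e-1)$-balanced set. Take a projective line through two points of $\Omega$, and suppose that it does not contain $\Omega$. There are at most $2e-1$ remaining points, so they lie on a projective line $\ell$, and there are at least $e+1$ of them. This leaves at most $e$ points of $\Omega$ off $\ell$, which is too few to be $(e-1)$-balanced. Hence, $\Omega \subseteq \ell$.
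\end{proof}

\begin{lem}
\label{lem:concurrent}
For each $\psi$, there is a point of $V$ that lies on the line of every Gauss pair $(\psi,y)$.
\end{lem}

\begin{proof}
Let $S$ and $S'$ be the sets of Gauss $y$ with $\gamma_y \in \mu\pi$ and $\gamma_y \in \mu\overline{\pi}$, respectively. By symmetry, we may assume that $S$ is nonempty. Let $d \colonequals (p-1)/2$, so that $\eta(s)=s^d$ in $\GF(p)$. Reducing \eqref{eq:congruence} modulo $\overline{\pi}$ gives a polynomial of degree less than $p$ that vanishes on $\GF(p)^2$ and is therefore zero. After homogenizing with a new variable $x_0$, we have the identity
\begin{equation}
\label{eq:powers}
 c\,x_0^d + \sum_{y \in S}\gamma_y\,(y-b_yx_0)^d = 0
\end{equation}
over the field $R/\overline{\pi}R$. Regard the linear forms $x_0$ and $y-b_yx_0$ as points of $\PG(2,p)$, and let $\Omega$ be the set of those that have a nonzero coefficient in \eqref{eq:powers}. Thus, $\Omega$ has one point for each $y \in S$, and it contains $x_0$ exactly when $\overline{\pi}$ does not divide $c$. Multinomial coefficients of degree $d$ are nonzero modulo $p$, so comparing coefficients in \eqref{eq:powers} shows that $\Omega$ is $d$-balanced. By Lemma \ref{lem:CB}, $|S| \ge d+1$. In the same way, $S'$ is empty or $|S'| \ge d+1$.

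Suppose that $|\Omega| \ge p+1$. Then, $|S| \ge p$, so $S'$ is empty and at most one $y$ is naive. Reducing \eqref{eq:congruence} modulo $\pi$ shows that $\pi$ divides $c$. On the other hand, $c$ is a sum of one or two roots of unity, and $2<\sqrt{p}$. Hence, $c=0$, and so exactly one $y$ is naive. This gives $|\Omega|=|S|=p$, a contradiction.

Thus, $|\Omega| \le p=2d+1$, and the points of $\Omega$ are collinear by Lemma \ref{lem:CB}. This means that the forms $y-b_yx_0$, $y \in S$, have a common projective zero. This zero has $x_0 \neq 0$, because $S$ contains two nonproportional forms, and so it is a point of $V$.
\end{proof}

\begin{lem}
\label{lem:spread}
If $\psi$ is a real character and $x \in V$, then $x$ lies on the line of $(\psi,y)$ for at most $|A_\psi(x)|+3$ forms $y \in Y$.
\end{lem}

\begin{proof}
Here every pair is naive, and $\epsilon_0$ and the $\epsilon_y$ are $\pm1$ because $A_\psi \in \Z[V]$. Thus, $c$ is an odd integer with $|c| \le p+2$, and \eqref{eq:congruence} gives $c=\pm p$. Replacing $A_\psi$ by its negative if necessary, we may assume that $c=-p$. Then, $\sum_y\epsilon_y=p\pm1$, so at most one $\epsilon_y$ is $-1$. If $x$ lies on $n$ of the lines, then \eqref{eq:inversion} gives $A_\psi(x) \ge (n-2)-1$.
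\end{proof}

\begin{lem}
\label{lem:free}
Under the hypotheses of Theorem \ref{thm:nonexist}, there exist $y \in Y$ and $b_0 \in \GF(p)$ such that $b_0$ is the position of some naive pair $(\psi,y)$ and of no Gauss pair $(\psi',y)$.
\end{lem}

\begin{proof}
Let $\nu$ be the number of Galois classes of characters of $H$ of order at least $8$. By Lemmas \ref{lem:values} and \ref{lem:concurrent}, some set of at most $\nu$ points of $V$ meets the line of every Gauss pair. Let $\psi_1$ and $\psi_2$ be distinct real characters of $H$. By \eqref{eq:parseval}, $|A_{\psi_1}(x)|+|A_{\psi_2}(x)| \le \sqrt2\,r$ for all $x$. By Lemma \ref{lem:spread}, at most $\nu(\sqrt2\,r+6)$ of the $2(p+1)$ naive pairs $(\psi_1,y)$ and $(\psi_2,y)$ have a line through one of these points. Hence, it suffices that
\[ \nu(\sqrt2\,r+6)<2(p+1). \]
This holds for large $p$, since $\nu \le r^2$. If $r=4$, then $\nu=2$ for $H \cong C_{16}$ or $C_8 \times C_2$, and $\nu=0$ otherwise. The left side is then less than $24$, and $p \ge 11$.
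\end{proof}

\subsection{Moving a line}

\begin{proof}[Proof of Theorem \ref{thm:nonexist}]
Fix $y$ and $b_0$ as in Lemma \ref{lem:free}, and let $B$ be the set of positions of the Gauss pairs $(\psi,y)$. Thus, $b_0 \notin B$ and $|B| \le r^2$, and $|B| \le 2$ if $r=4$. For $s \in \GF(p)$, let $\Lambda_s \colonequals \{x \in V : y(x)=s\}$, and let $\Psi_s$ be the set of $\psi$ such that $(\psi,y)$ is naive with position $s$. For $\psi \in \Psi_s$, write $\chi_y(A_\psi)=\epsilon(\psi)\,p\,\zeta^s$. Define $W_s \in \mathbb{C}[H]$ by
\[ \psi(W_s) \colonequals \begin{cases} r\,\epsilon(\psi), & \text{if } \psi \in \Psi_s,\\ 0, & \text{otherwise.}\end{cases} \]
The coefficient of $h$ in $rW_s$ is $\sum_{\psi \in \Psi_s}\epsilon(\psi)\overline{\psi(h)}$. This is a Galois-invariant algebraic integer, so $W_s \in \frac1r\Z[H]$. By Parseval's identity, the squares of the coefficients of $W_s$ sum to $|\Psi_s|$. In particular, $W_{b_0} \neq 0$.

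We first claim that $W_{b_0} \notin 2\Z[H]$. Suppose otherwise, and, for $s \neq b_0$, define
\[ F' \colonequals F + W_{b_0}(\Lambda_s-\Lambda_{b_0}) \in \Z[G]. \]
The character values of $F'$ and $F$ differ only at the characters $\psi\chi_{my}$ with $\psi \in \Psi_{b_0}$ and $m \neq 0$, where $r\epsilon(\psi)p\,\zeta^{mb_0}$ is replaced by $r\epsilon(\psi)p\,\zeta^{ms}$. Hence, $F'F'^{(-1)}=|G|$. The $|G|$ coefficients of $F'$ are odd and their squares sum to $|G|$, so they are all $\pm1$. Choose $h$ with a nonzero coefficient in $W_{b_0}$. Comparing $F$ and $F'$, we see that this coefficient is $2\delta$ with $\delta=\pm1$, that $F(h,x)=\delta$ for $x \in \Lambda_{b_0}$, and that $F(h,x)=-\delta$ for $x \in \Lambda_s$. Since $s$ was arbitrary, $|\sum_xF(h,x)|=p(p-2)$. However, the squares of the coefficients of the image of $F$ in $\Z[H]$ sum to $r^2p^2$. This gives $p-2 \le r$, a contradiction, and the claim follows.

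Thus, the set
\[ S \colonequals \{ s \in \GF(p) \backslash B : W_s \notin 2\Z[H]\} \]
is nonempty. The sets $\Psi_s$, $s \in S$, are nonempty and disjoint, so $|S| \le r^2$.

Next, define $T_s \colonequals \sum_{h \in H}\sum_{x \in \Lambda_s}F(h,x)\,h$. All coefficients of $T_s$ are odd, and
\[ \psi(T_s) = \frac rp\sum_{m \in \GF(p)}\chi_{my}(A_\psi)\,\zeta^{-ms}. \]
Apart from a term that is independent of $s$, this equals $p\,\psi(W_s)$ if $(\psi,y)$ is naive, and it equals $r\gamma\,\eta(s-b)$ if $\chi_y(A_\psi)=\gamma\tau\zeta^b$. Hence, there are elements $T$ and $Z_b$ of $\mathbb{C}[H]$ such that, for all $s$,
\begin{equation}
\label{eq:Ts}
 T_s = T + pW_s + \sum_{b \in B}\eta(s-b)Z_b.
\end{equation}
Call $s,s' \in \GF(p) \backslash B$ \textit{equivalent} if $\eta(s-b)=\eta(s'-b)$ for all $b \in B$. In that case, $p(W_s-W_{s'})=T_s-T_{s'} \in 2\Z[H]$. Since the denominators in $W_s-W_{s'}$ are powers of $2$, we obtain
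\begin{equation}
\label{eq:even}
 W_s-W_{s'} \in 2\Z[H].
\end{equation}
Therefore, $S$ is a union of equivalence classes.

Weil's bound \cite[Theorem 5.41]{LN} gives $|\sum_s\eta(f(s))| \le (\deg f-1)\sqrt{p}$ for every nonconstant squarefree polynomial $f$. Expanding $\sum_s\prod_{b \in B}(1\pm\eta(s-b))$, we see that each class has $p/2^{|B|}+O(\sqrt p)$ elements, where the implied constant depends only on $r$. For large $p$, this contradicts $|S| \le r^2$, which proves case (ii).

Finally, let $r=4$ and $p \ge 11$. Suppose that $s,s' \in S$ are distinct and equivalent. The element in \eqref{eq:even} is nonzero, and it is not of the form $\pm2h$, since its character values have absolute value $0$ or $4$. The squares of its coefficients therefore sum to at least $8$; that is,
\[ |\Psi_s|+|\Psi_{s'}| \ge 8. \]
Now, $\sum_s|\Psi_s| \le 16$, with equality only if $B$ is empty. Hence, $S$ contains at most two disjoint pairs of equivalent elements, and at most one if $B$ is nonempty.

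If $B$ is empty, then $S=\GF(p)$ is a single class and contains five disjoint pairs. If $|B|=1$, then each class has $(p-1)/2 \ge 5$ elements and contains two disjoint pairs. Suppose that $|B|=2$. Since $p \equiv 3 \pmod 4$, there are three classes of size $(p-3)/4 \ge 2$ and one of size $(p+1)/4$. Choose representatives $s_1,s_2,s_3,s_4$ of the classes with sign patterns $(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$, respectively. By \eqref{eq:Ts},
\[ p(W_{s_1}-W_{s_2}-W_{s_3}+W_{s_4}) = T_{s_1}-T_{s_2}-T_{s_3}+T_{s_4} \in 2\Z[H], \]
and so $W_{s_1}-W_{s_2}-W_{s_3}+W_{s_4} \in 2\Z[H]$. Thus, $S$ cannot consist of a single class, and again it contains two disjoint pairs of equivalent elements. Each possibility is a contradiction, which proves case (i).
\end{proof}

\begin{cor}
\label{cor:count}
For each $a \ge 1$, the Hadamard parameters with $N=2^ap$ are genuinely nonabelian for all but finitely many primes $p \equiv 3 \pmod 8$. The number of $N \le x$ for which $(4N^2,2N^2-N,N^2-N)$ is genuinely nonabelian is at least $(1/8+o(1))\,x/\log x$.
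\end{cor}

\begin{proof}
The first statement combines Corollary \ref{cor:products} and Theorem \ref{thm:nonexist}. The second follows from Theorem \ref{thm:main} and the prime number theorem for arithmetic progressions, applied to the primes $p \le x/2$ with $p \equiv 3 \pmod 8$.
\end{proof}

\begin{rem}
The condition $p>3$ in Theorem \ref{thm:main} cannot be removed, since $C_2^4 \times C_3^2$ contains an HDS. For $p>3$, no symmetric design with the parameters of Theorem \ref{thm:main} has an abelian point-regular group of automorphisms. In particular, none of these DSs can be reached from an abelian DS by combinatorial transfer.
\end{rem}

\section{Future Work}
\label{sect:future}

We close with some questions that our methods do not settle.

\begin{itemize}
 \item[(1)] The construction uses the fact that $Q$ has an odd number of orbits on the lines through the origin, each of length $4$. Is there an HDS with parameter $2q$ for every odd prime power $q$?
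 \item[(2)] Theorem \ref{thm:nonexist} treats only the case in which the odd part of $N$ is prime. Which of the other parameters in Corollary \ref{cor:products} are genuinely nonabelian? The values $N=2p^3$ and $N=4p_1p_2$ are natural first cases.
 \item[(3)] Smith's DS is reversible and so gives a strongly regular Cayley graph. Are there reversible HDSs with the parameters of Theorem \ref{thm:main}?
 \item[(4)] Our HDS in $\calF_q \times C_2$ is invariant under an automorphism group of order $(q-1)/2$, namely multiplication of $V$ by the nonzero squares of $\GF(q)$. Determine the full automorphism group of the design, and use \cite{SDPS} or other means to decide which groups of order $16q^2$ contain an HDS.
 \item[(5)] It remains unknown whether some group of order $4p^2$ contains an HDS for a prime $p \equiv 1 \pmod 4$ greater than $5$; see \cite[Section 4]{Schmidt4p2}. It would also be interesting to find genuinely nonabelian DS parameters outside the Hadamard family.
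\end{itemize}

\end{document}
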